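\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\ol{\overline}
\def\dra{\dashrightarrow}

\title{\textbf{A Short Proof of the Composition Theorem\\ for Courant Algebroid Relations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relations play the role of morphisms between Courant algebroids. By a theorem of Li-Bland and Meinrenken, extended by Vysoký to arbitrary ranks and signatures, a clean composition of two such relations is again one. We give a shorter and more elementary proof of the extended theorem. It rests on a formula which tests involutivity at a point using arbitrary sections with the correct values at that point. The formula attaches a real number to each of the three Courant algebroids involved, and involutivity of the composition follows from the transitivity of equality.
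\end{abstract}

\section{Introduction}
Courant algebroids \cite{LWX} admit few structure-preserving bundle maps. Following Ševera \cite{Severa} and Alekseev and Xu \cite{AX}, one therefore takes as arrows from $E_1$ to $E_2$ certain subbundles of $E_1 \times \ol{E}_2$, supported on submanifolds of the base; see also \cite{BIS,LM09}. These arrows are now a working tool, for instance in the study of T-duality \cite{Vysoky,DMS23,DMS26}.

Their basic property is that they are closed under clean composition. For Lagrangian relations, this is due to Li-Bland and Meinrenken \cite[Proposition 1.4]{LM14}. Vysoký \cite[Theorem 3.18]{Vysoky} proved it for isotropic relations of any rank and metrics of any signature, by adapting their argument and supplying its details. This is the only proof of the general statement known to us. It takes place in the fourfold product $E_1 \times \ol{E}_2 \times E_2 \times \ol{E}_3$ and has three main ingredients.

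(i) The product $R \times R'$ of the two relations is involutive. This is deduced from a criterion for involutivity on local generators, which requires a study of how the bracket depends on extensions of sections \cite[Propositions 2.12, 2.23 and 2.25]{Vysoky}.

(ii) There is an auxiliary involutive relation $Q$ from the fourfold product to $E_1 \times \ol{E}_3$ \cite[Lemma 3.20]{Vysoky}.

(iii) Every section adapted to $R' \circ R$ is $Q$-related to a section adapted to $R \times R'$. The latter has to satisfy conditions along two different submanifolds at once. Its existence is asserted in \cite{LM14}, and proved in \cite[Lemmas 3.19 and 3.21]{Vysoky} using the normal form for clean intersections and a partition of unity.

The proof given here uses none of these. We work with sections that are correct at one point only, and compensate for the error by three explicit first-order terms. Such sections can be chosen in each $E_i$ separately, which yields three numbers $\Theta_1,\Theta_2,\Theta_3$. The involutivity of $R$ gives $\Theta_1 = \Theta_2$, that of $R'$ gives $\Theta_2 = \Theta_3$, and what has to be proved is $\Theta_1 = \Theta_3$. The only result we quote is the Grabowski--Rotkiewicz characterization of subbundles \cite{GR}. As in \cite{LM14,Vysoky}, it serves only to unpack the definition of clean composition.

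Several ideas in the proof have precedents. Measuring involutivity by a tensor goes back to Courant \cite{Courant}. Such tensors were compared in special cases of composition: for backward images in \cite[Section 3.1]{LM09} and \cite[Proposition 5.6]{Bursztyn}, and for tangent products of Dirac structures in \cite[Section 3]{FM}, where they are shown to add up. Our three correction terms follow the pattern of the derivative terms in the bracket of an action Courant algebroid \cite{LM09} and in the torsion of a Courant algebroid connection \cite{AX,Gualtieri}. The chain $\Theta_1 = \Theta_2 = \Theta_3$ is an elementary counterpart of the graded-geometric picture, in which a Dirac structure is a Lagrangian submanifold where the cubic Hamiltonian vanishes \cite{BIS}. Finally, our treatment of the anchor is that of \cite{Vysoky}, with shorter linear algebra. Our contribution is Lemma \ref{lem_key} and its use in place of (i)--(iii).

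\medskip
\textbf{Plan of the paper:}

Section \ref{sec_involutive} recalls involutive structures and proves the pointwise formula, Lemma \ref{lem_key}. Section \ref{sec_relations} contains the composition theorem, Theorem \ref{thm_main}, and its proof. Section \ref{sec_examples}, which is not needed for the proof, illustrates the formula and the role of the hypotheses.

\section{Involutive structures and corrected brackets} \label{sec_involutive}
All objects are smooth. Submanifolds are embedded, but need not be closed. We write $\partial_v h$ for the derivative of a function $h$ along a tangent vector or a vector field $v$.

\begin{definition}
A \textbf{Courant algebroid} is a vector bundle $E \to M$ with a non-degenerate symmetric fiber-wise pairing $\<\cdot,\cdot\>$, a bundle map $\rho: E \to TM$ called the \textbf{anchor}, and an $\R$-bilinear bracket on $\Gamma(E)$, such that each $[\psi,\cdot]$ is a derivation of the bracket, $[\psi,h\phi] = h[\psi,\phi] + (\partial_{\rho(\psi)}h)\phi$, and
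\begin{align}
\partial_{\rho(\psi)}\<\phi,\chi\> &= \<[\psi,\phi],\chi\> + \<\phi,[\psi,\chi]\>, \label{eq_inv} \\
\partial_{\rho(\chi)}\<\psi,\phi\> &= \<[\psi,\phi] + [\phi,\psi],\chi\>, \label{eq_sym}
\end{align}
for all $\psi,\phi,\chi \in \Gamma(E)$ and $h \in C^\infty(M)$.
\end{definition}

The signature of the pairing is arbitrary. A subbundle $L$ of the restriction of $E$ to a submanifold $S \subseteq M$ is said to be \textbf{supported on $S$}. Its orthogonal complement $L^\perp$ is taken fiber-wise over $S$, and $\Gamma(E;L)$ denotes the space of sections of $E$ whose values along $S$ lie in $L$.

\begin{definition}
A subbundle $L$ supported on $S$ is an \textbf{involutive structure}, if
\begin{enumerate}[(i)]
\item $L$ is \textbf{isotropic}, that is, $L \subseteq L^\perp$;
\item $\rho(L^\perp) \subseteq TS$;
\item $L$ is \textbf{involutive}, that is, $\Gamma(E;L)$ is closed under the bracket.
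\end{enumerate}
If only (i) and (ii) are required, $L$ is an \textbf{almost involutive structure}.
\end{definition}

\begin{rem} \label{rem_values}
Every $e \in L_s$ is the value at $s$ of an element of $\Gamma(E;L)$. Indeed, take a local section of $L$ through $e$, extend it to a slice chart for $S$ over which $E$ is trivial, and multiply by a bump function.
\end{rem}

\begin{definition}
Let $f: N \to M$ be a smooth map, let $n \in N$ and $s = f(n)$. Given tangent vectors $x,y,z \in T_nN$, sections $a,b \in \Gamma(f^\ast E)$ and sections $\psi,\phi,\chi \in \Gamma(E)$, the \textbf{corrected bracket} of these data is the real number
\begin{equation} \label{eq_theta}
\Theta = \<[\psi,\phi],\chi\>(s) + \partial_x\<b-\phi,\chi\> - \partial_y\<a-\psi,\chi\> + \partial_z\<a-\psi,\phi\>.
\end{equation}
Here and below, sections of $E$ standing under $\partial_x$, $\partial_y$ or $\partial_z$ are pulled back to $N$ by $f$.
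\end{definition}

In the next lemma, the sections $\psi,\phi,\chi$ are constrained only at the point $s$.

\begin{lemma} \label{lem_key}
Let $L$ be an isotropic subbundle supported on $S$, where $f(N) \subseteq S$. Suppose that
\begin{enumerate}[(i)]
\item $a$ and $b$ take values in $L$;
\item $\psi(s) = a(n)$, $\phi(s) = b(n)$ and $\chi(s) \in L_s^\perp$;
\item $T_nf$ maps $x,y,z$ to $\rho(\psi(s)),\rho(\phi(s)),\rho(\chi(s))$, respectively.
\end{enumerate}
Then for all $\psi',\phi' \in \Gamma(E;L)$ with $\psi'(s) = a(n)$ and $\phi'(s) = b(n)$, one has
\begin{equation} \label{eq_key}
\Theta = \<[\psi',\phi'],\chi\>(s).
\end{equation}
In particular, $\Theta = 0$ if $L$ is involutive.
\end{lemma}
\begin{proof}
Put $\delta = \psi'-\psi$ and $\epsilon = \phi'-\phi$, so that $[\psi',\phi'] = [\psi,\phi] + [\psi',\epsilon] + [\delta,\phi]$. Since $\delta$ and $\epsilon$ vanish at $s$, the axioms \eqref{eq_inv} and \eqref{eq_sym} together with $(iii)$ give
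\begin{align*}
\<[\psi',\epsilon],\chi\>(s) &= \partial_x\<\epsilon,\chi\>, \\
\<[\delta,\phi],\chi\>(s) &= \partial_z\<\delta,\phi\> - \<[\phi,\delta],\chi\>(s) = \partial_z\<\delta,\phi\> - \partial_y\<\delta,\chi\>.
\end{align*}
Comparing with \eqref{eq_theta}, we get
\[
\Theta - \<[\psi',\phi'],\chi\>(s) = \partial_x\<b-\phi',\chi\> - \partial_y\<a-\psi',\chi\> + \partial_z\<a-\psi',\phi\>.
\]
Each function differentiated on the right has the form $\<u,v\>$, where $u \in \Gamma(f^\ast L)$, $u(n) = 0$ and $v(n) \in L_s^\perp$. For the last one, this uses $L \subseteq L^\perp$. Write $u = \sum_k h_k e_k$ in a local frame $(e_k)$ of $f^\ast L$. Then $\<u,v\> = \sum_k h_k \<e_k,v\>$, and both factors of each summand vanish at $n$. Hence $\<u,v\>$ has zero differential at $n$, which proves \eqref{eq_key}.

Sections $\psi',\phi'$ as in the statement exist by Remark \ref{rem_values}. If $L$ is involutive, then $[\psi',\phi'](s)$ lies in $L_s$ and is thus orthogonal to $\chi(s)$.
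\end{proof}

\section{Relations and their clean compositions} \label{sec_relations}
Let $E_i \to M_i$, $i \in \{1,2,3\}$, be Courant algebroids, and let $\ol{E}_i$ denote $E_i$ with the opposite pairing. For a triple $t = (t_1,t_2,t_3)$ of points, vectors or sections, we write $t_{ij} = (t_i,t_j)$. The product Courant algebroid $E_i \times \ol{E}_j$ over $M_i \times M_j$ satisfies
\begin{equation} \label{eq_product}
\begin{gathered}
\rho(e_{ij}) = (\rho_i(e_i),\rho_j(e_j)), \qquad \<e_{ij},e'_{ij}\> = \<e_i,e'_i\>_i - \<e_j,e'_j\>_j, \\
[\psi_{ij},\phi_{ij}] = ([\psi_i,\phi_i]_i,[\psi_j,\phi_j]_j),
\end{gathered}
\end{equation}
where $\psi_i,\phi_i \in \Gamma(E_i)$ and $\psi_j,\phi_j \in \Gamma(E_j)$.

\begin{definition}
A \textbf{Courant algebroid relation} $R: E_1 \dra E_2$ is an involutive structure $R \subseteq E_1 \times \ol{E}_2$.
\end{definition}

Fix relations $R: E_1 \dra E_2$ and $R': E_2 \dra E_3$, with supports $S$ and $S'$, and set
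\begin{align*}
K &= \{ e \in E_1 \times E_2 \times E_3 \mid e_{12} \in R, \ e_{23} \in R' \}, \\
N &= \{ n \in M_1 \times M_2 \times M_3 \mid n_{12} \in S, \ n_{23} \in S' \}.
\end{align*}
The \textbf{compositions} $R' \circ R$ and $S' \circ S$ are the images of $K$ and $N$ under the projections $p(e) = e_{13}$ and $\pi(n) = n_{13}$.

\begin{definition} \label{def_clean}
The relations $R$ and $R'$ \textbf{compose cleanly}, if
\begin{enumerate}[(i)]
\item $K$ is a submanifold, and at each of its points, every tangent vector $w$ to $E_1 \times E_2 \times E_3$ with $w_{12} \in TR$ and $w_{23} \in TR'$ is tangent to $K$;
\item $R' \circ R$ is a submanifold, and $p: K \to R' \circ R$ is a submersion.
\end{enumerate}
\end{definition}

Under the embedding $e \mapsto (e_1,e_2,e_2,e_3)$, condition (i) says that $R \times R'$ intersects $E_1 \times \Delta(E_2) \times \ol{E}_3$ cleanly. Thus this is the definition given in \cite[Propositions 3.14(i) and 3.15(i)]{Vysoky}, where $K$ and $N$ appear as $R' \diamond R$ and $S' \diamond S$.

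\begin{theorem}[\textbf{Li-Bland--Meinrenken, Vysoký}] \label{thm_main}
If the Courant algebroid relations $R: E_1 \dra E_2$ and $R': E_2 \dra E_3$ compose cleanly, then $R' \circ R$ is a Courant algebroid relation $E_1 \dra E_3$ with support $S' \circ S$.
\end{theorem}

Two short lemmas precede the proof. The first reads Definition \ref{def_clean} along the zero section. The second is a standard fact about linear relations.

\begin{lemma} \label{lem_clean}
If $R$ and $R'$ compose cleanly, then for every $n \in N$:
\begin{enumerate}[(a)]
\item $K$ and $R' \circ R$ are subbundles supported on the submanifolds $N$ and $S' \circ S$;
\item every $v \in T_n(M_1 \times M_2 \times M_3)$ with $v_{12} \in TS$ and $v_{23} \in TS'$ lies in $T_nN$;
\item $p(K_n) = (R' \circ R)_{\pi(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A submanifold of a vector bundle which is invariant under multiplication by all real scalars is a subbundle supported on a submanifold of the base \cite[Theorem 2.3]{GR}. This gives $(a)$. The tangent space of a vector bundle at a zero vector splits into a base part and a fiber part, as in $T_{0_n}K = T_nN \oplus K_n$, and bundle maps respect this splitting. Condition (i) of Definition \ref{def_clean}, applied to $w = (v,0)$ at $0_n$, gives $(b)$. The fiber part of the surjective map $T_{0_n}p$ is $p: K_n \to (R' \circ R)_{\pi(n)}$, which gives $(c)$.
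\end{proof}

\begin{lemma} \label{lem_perp}
Let $n \in N$, and let $(c_1,c_3) \in (E_1 \times \ol{E}_3)_{\pi(n)}$ be orthogonal to $p(K_n)$. Then there is $c_2 \in (E_2)_{n_2}$ with $(c_1,c_2) \in R^\perp$ and $(c_2,c_3) \in R'^\perp$.
\end{lemma}
\begin{proof}
The linear form $(e_1,e_2,e'_2,e_3) \mapsto \<c_1,e_1\>_1 - \<c_3,e_3\>_3$ on $R_{n_{12}} \times R'_{n_{23}}$ vanishes whenever $e_2 = e'_2$, so it factors through $e_2 - e'_2$. As $\<\cdot,\cdot\>_2$ is non-degenerate, there is $c_2$ such that
\[
\<c_1,e_1\>_1 - \<c_3,e_3\>_3 = \<c_2,e_2 - e'_2\>_2
\]
on $R_{n_{12}} \times R'_{n_{23}}$. Setting $(e'_2,e_3) = 0$ gives the first claim, and setting $(e_1,e_2) = 0$ gives the second.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main}}]
The letters $(a)$--$(c)$ refer to Lemma \ref{lem_clean}. By $(a)$, the set $R' \circ R$ is a subbundle supported on $S' \circ S$. Fix $s \in S' \circ S$ and $n \in N$ with $\pi(n) = s$.

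\textit{Isotropy.} For $e,e' \in K_n$, one has $\<e_{13},e'_{13}\> = \<e_{12},e'_{12}\> + \<e_{23},e'_{23}\> = 0$. By $(c)$, the fiber $(R' \circ R)_s$ is isotropic.

\textit{Anchor.} For $e \in E_1 \times E_2 \times E_3$ over $n$, write $\rho(e) = (\rho_1(e_1),\rho_2(e_2),\rho_3(e_3))$. Since $\rho(R^\perp) \subseteq TS$ and $\rho(R'^\perp) \subseteq TS'$, property $(b)$ shows that
\begin{equation} \label{eq_tangent}
e_{12} \in R^\perp \text{ and } e_{23} \in R'^\perp \quad \Longrightarrow \quad \rho(e) \in T_nN.
\end{equation}
Let $c_{13} \in (R' \circ R)_s^\perp$ be arbitrary, and complete it to a triple $c$ by Lemma \ref{lem_perp}. Then $z := \rho(c)$ lies in $T_nN$, so $\rho(c_{13}) = (T_n\pi)(z)$ is tangent to $S' \circ S$.

\textit{Involutivity.} Keep $c$ and $z$, and let $\psi',\phi' \in \Gamma(E_1 \times \ol{E}_3; R' \circ R)$. By $(a)$ and $(c)$, there are sections $a,b \in \Gamma(K)$ with $a_{13}(n) = \psi'(s)$ and $b_{13}(n) = \phi'(s)$. As $R$ and $R'$ are isotropic, \eqref{eq_tangent} shows that $x := \rho(a(n))$ and $y := \rho(b(n))$ lie in $T_nN$.

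For each $i$, choose any sections $\psi_i,\phi_i,\chi_i \in \Gamma(E_i)$ whose values at $n_i$ are $a_i(n)$, $b_i(n)$, $c_i$. Let $\Theta_i$ be the corrected bracket in $E_i$ of the data
\[
N \to M_i, \qquad x,y,z, \qquad a_i,b_i, \qquad \psi_i,\phi_i,\chi_i.
\]
By \eqref{eq_product}, the corrected bracket in $E_i \times \ol{E}_j$ of the data
\[
N \to M_i \times M_j, \qquad x,y,z, \qquad a_{ij},b_{ij}, \qquad \psi_{ij},\phi_{ij},\chi_{ij}
\]
equals $\Theta_i - \Theta_j$. For $ij = 12$, $23$ and $13$, these data satisfy by construction the hypotheses of Lemma \ref{lem_key}, with $L = R$, $R'$ and $R' \circ R$, respectively. Since $R$ and $R'$ are involutive, the first two cases give $\Theta_1 = \Theta_2$ and $\Theta_2 = \Theta_3$. The third one then gives
\[
\<[\psi',\phi'](s),c_{13}\> = \Theta_1 - \Theta_3 = 0.
\]
As $c_{13} \in (R' \circ R)_s^\perp$ was arbitrary, $[\psi',\phi'](s)$ lies in $(R' \circ R)_s$. This holds for every $s \in S' \circ S$, so $R' \circ R$ is involutive.
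\end{proof}

\begin{rem}
The argument also computes the failure of involutivity. For an almost involutive structure $L$, Lemma \ref{lem_key} applied to the inclusion of its support shows that the Courant tensor
\[
\Upsilon_L(\psi'(s),\phi'(s),c) := \<[\psi',\phi'](s),c\>, \qquad \psi',\phi' \in \Gamma(E;L), \quad c \in L_s^\perp,
\]
is well defined. If $R$ and $R'$ are merely almost involutive and compose cleanly, the proof above shows that $R' \circ R$ is almost involutive and that
\[
\Upsilon_{R' \circ R}(a_{13},b_{13},c_{13}) = \Upsilon_R(a_{12},b_{12},c_{12}) + \Upsilon_{R'}(a_{23},b_{23},c_{23})
\]
for all $a,b \in K_n$ and all triples $c$ as in Lemma \ref{lem_perp}.
\end{rem}

\section{Examples} \label{sec_examples}
We first evaluate the corrected bracket in a familiar case. We write $\mathbb{T}M = TM \oplus T^\ast M$ for the standard Courant algebroid.

\begin{example}
Let $L \subseteq \mathbb{T}\R^d$ be the graph of a $2$-form $\omega$, and let $f$ be the identity of $\R^d$. Regard $x,y,z$ as constant vector fields and put $a = (x,i_x\omega)$, $b = (y,i_y\omega)$. Let $\psi,\phi,\chi$ be the constant sections with values $a(n)$, $b(n)$ and $(z,i_z\omega_n)$. Then $[\psi,\phi] = 0$, and only the correction terms remain:
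\[
\Theta = \partial_x\,\omega(y,z) - \partial_y\,\omega(x,z) + \partial_z\,\omega(x,y) = (\mathrm{d}\omega)_n(x,y,z).
\]
Lemma \ref{lem_key} thus recovers the fact that $L$ is involutive exactly when $\omega$ is closed \cite{Courant}.
\end{example}

Clean composition entered the proof of Theorem \ref{thm_main} only through the properties $(a)$--$(c)$ of Lemma \ref{lem_clean}. The next two examples show that neither $(b)$ nor $(c)$ can be omitted.

\begin{example}
Let $E_1$ be the zero bundle over a point and $E_2 = E_3 = \mathbb{T}\R$. Let $R = T_0^\ast\R$, supported at the origin. Let $R'$ be the transpose of the standard Courant morphism \cite{LM09} over $t \mapsto t^2$, so that
\[
R'_{(t^2,t)} = \{ ((2tv,\xi),(v,2t\xi)) \mid v,\xi \in \R \}.
\]
Then $N$ is a point, hence $(a)$ and $(c)$ hold. The composition is $T_0\R$, supported at the origin. It is not involutive, since $[\partial/\partial t, t\,\mathrm{d}t] = \mathrm{d}t$.
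\end{example}

\begin{example} \label{ex_rotating}
Let $\g = \mathfrak{so}(3)$ with its Killing form and its standard basis $t_1,t_2,t_3$. Let $E_1 = \g \times \ol{\g}$ over a point, and let $E_2$ and $E_3$ be the zero bundles over a circle and a point. Take for $R$ the line bundle over the circle spanned at the angle $\theta$ by $(w_\theta,w_\theta)$, where $w_\theta = \cos(\theta)t_1 + \sin(\theta)t_2$, and let $R' = E_2 \times \ol{E}_3$. All anchors vanish, so the brackets are pointwise and skew-symmetric, and both $R$ and $R'$ are Courant algebroid relations. Properties $(a)$ and $(b)$ hold. However, $R' \circ R$ is the plane spanned by $(t_1,t_1)$ and $(t_2,t_2)$, which is not a subalgebra.
\end{example}

\begin{rem}
In \cite[Propositions 3.14(ii) and 3.15(ii)]{Vysoky}, clean composition is also described by conditions on the supports and on ranks. In Example \ref{ex_rotating}, the supports compose cleanly and $p$ has rank one on every fiber of $K$. That description should therefore be read as including the fiber-wise surjectivity $(c)$, which is recorded there as a consequence. So read, it yields $(a)$--$(c)$, and our proof applies to it unchanged.
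\end{rem}

\end{document}
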